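\documentclass[pra,amsmath,twocolumn]{revtex4}
\usepackage{amssymb}
\newcommand{\id}{{\bf 1}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\arsinh}{\operatorname{arsinh}}
\newcommand{\artanh}{\operatorname{artanh}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\eop}{\hfill$\square$\par\vskip3pt}
\newtheorem{prop}{Prop.}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}

\begin{document}

\title{Gaussian Entanglement of Formation from the Partial Transpose}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We bound the entanglement of formation of a bipartite Gaussian state with any number of modes by an explicit function of the symplectic spectrum of its partial transpose. The bound holds mode by mode for a single decomposition, and it fixes the entanglement cost up to one ebit per mode of the smaller site. In particular, a Gaussian state with positive partial transpose costs at most $0.798\ldots$ ebits per mode, whatever its energy. Both constants are optimal. If one site holds a single mode we prove a stronger bound, which Adesso and Illuminati conjectured for two-mode states. Finally, we show that the entanglement cost and the distillable entanglement of a Gaussian state differ by less than $2.06$ ebits per mode.
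\end{abstract}

\maketitle

\section{Introduction}

How much entanglement does it take to prepare a given mixed state? If the state is obtained by mixing pure states, the answer is the {\it entanglement of formation} $E_F$ \cite{BDSW96}. If many copies may be prepared jointly, it is the {\it entanglement cost} $E_C$ \cite{HHT01}. Both are defined by hard optimization problems. The quantity most often evaluated in practice is therefore the {\it logarithmic negativity} $E_N$ \cite{VW02}, which needs only the partial transpose. However, $E_N$ vanishes on all states with positive partial transpose (PPT), including the bound entangled ones, and it is not clear how much it says about the cost.

For Gaussian states, Wolf, Giedke, Kr\"uger, Werner and Cirac \cite{WGKWC04} introduced the {\it Gaussian entanglement of formation} $E_G$, in which only Gaussian pure states are mixed. They showed that for a state with covariance matrix (CM) $\gamma$
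\begin{equation}\label{EG}
E_G(\gamma)=\min\big\{E(\gamma_p)\ \big|\ \gamma_p\leq\gamma,\ \gamma_p\text{ pure}\big\},
\end{equation}
where $E$ is the entropy of entanglement, and they solved this problem for two modes. For symmetric two-mode states, where $E_G=E_F$ \cite{GWKWC03}, the solution is a function of the negativity. They noted that other states need more entanglement than their negativity indicates, and they left the multimode case, and bound entangled states in particular, open.

Recently, Eq.~(\ref{EG}) has acquired a full operational meaning. Following the two-mode result of Ref.~\cite{Ade26}, Gao and Adesso \cite[Theorem 1]{GA26} proved that
\begin{equation}\label{GA}
E_C=E_F=E_G
\end{equation}
for every Gaussian state of finitely many modes, and that the common value is additive on tensor products. They also obtained a closed formula for a family of four-mode bound entangled states. In general, however, the value remains a minimum over matrices. Explicit upper bounds are known for two modes \cite{NO14,TOR19}, and for $k$-extendible states in terms of the determinant of the reduced CM \cite{LKAW19}. Adesso and Illuminati \cite{AI05} conjectured, on numerical evidence, the largest two-mode value of $E_G$ at fixed negativity. We know of no earlier bound of this type for many modes, nor of an energy-independent bound on the cost of Gaussian bound entanglement.

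In this article we determine how much the partial transpose says about the cost. Let $m$ be the number of modes at the smaller site, and let $1/s_1\leq\dots\leq1/s_m$ be the smallest symplectic eigenvalues of the partially transposed CM. We prove
\begin{equation}\label{main}
E_G(\gamma)\leq\sum_{k=1}^m g\Big(\sqrt{1+s_k^2}\Big),
\end{equation}
where $g(\nu)$ is the entropy of a mode with symplectic eigenvalue $\nu$. The right-hand side exceeds the lower bound that follows from Ref.~\cite{WGKWC04} by less than one ebit per mode, and this gap cannot be reduced. For PPT states Eq.~(\ref{main}) gives $E_C\leq m\,g(\sqrt2)$, which is the exact supremum for every even $m$.

The notation is fixed in Sec.~\ref{statesSec}. In Sec.~\ref{mainSec} we construct the decomposition behind Eq.~(\ref{main}), and Sec.~\ref{costSec} draws the consequences for the cost. Sec.~\ref{oneSec} treats a single mode at one site and proves the conjecture of Ref.~\cite{AI05}. In Sec.~\ref{irrSec} we compare the cost with the distillable entanglement. The examples in Sec.~\ref{exSec} show that the bounds on the cost are tight. Some scalar estimates are collected in the appendix.

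\section{Gaussian states}\label{statesSec}

We consider $n=n_A+n_B$ modes and put $m=\min\{n_A,n_B\}$. The symplectic matrix is $\sigma=\sigma_A\oplus\sigma_B$, and we abbreviate
\[
J=i\sigma=J_A\oplus J_B,\qquad \tilde J=J_A\oplus(-J_B).
\]
A CM is a real symmetric matrix $\gamma\geq J$, the vacuum having CM $\id$. Displacements are local and will be ignored. Logarithms are natural, so one ebit equals $\ln2$, and $\ln_+y=\ln\max\{1,y\}$.

The eigenvalues of $\gamma^{-1}\tilde J$ are $\pm s_1,\dots,\pm s_n$ with $s_1\geq\dots\geq s_n>0$. The numbers $1/s_k$ are the symplectic eigenvalues of the partially transposed CM. The state is PPT iff $s_1\leq1$, and $E_N=\sum_k\ln_+s_k$ \cite{VW02}. By the min-max principle, $s_k\geq s$ holds iff there is a $k$-dimensional subspace of $\mathbb C^{2n}$ on which
\begin{equation}\label{minmax}
u^\dagger\tilde Ju\geq s\,u^\dagger\gamma u .
\end{equation}
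In particular, $s_k$ cannot decrease when $\gamma$ decreases.

Pure CMs are those of the form $SS^T$ with $S$ symplectic. The pure CMs below $\gamma$ form a nonempty set, by Williamson's theorem, and a compact one, since $\gamma_p^{-1}=\sigma\gamma_p\sigma^T$. Every pure Gaussian state is locally equivalent to a product of $m$ two-mode squeezed states and vacua \cite{BR03}. We describe it by parameters $x_1\geq\dots\geq x_m\geq0$, where $e^{-x_k}$ is the squeezed variance of the $k$th pair in vacuum units. Then $E(\gamma_p)=\sum_kH(x_k)$, with $H(x)=g(\cosh x)$ and
\[
g(\nu)=\frac{\nu+1}2\ln\frac{\nu+1}2-\frac{\nu-1}2\ln\frac{\nu-1}2 .
\]
The numbers $s_k(\gamma_p)$ are $e^{\pm x_1},\dots,e^{\pm x_m}$ together with $n-2m$ ones. Hence $\gamma_p\leq\gamma$ implies
\begin{equation}\label{lower}
x_k\geq\ln_+s_k(\gamma)\qquad(k\leq m),
\end{equation}
and $s_k(\gamma)\leq1$ for $k>m$. This is the argument used in Ref.~\cite{WGKWC04} to prove additivity for symmetric states.

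We will often work in the {\it frame} of a pure CM $\gamma_p$. That is, we choose a symplectic $S$ with $S\gamma_pS^T=\id$, replace every CM $\gamma$ by $S\gamma S^T$, and replace $\tilde J$ by $L=S\tilde JS^T$. This changes neither the ordering of CMs nor the $s_k$. The matrix $L$ is Hermitian and purely imaginary, with eigenvalues $\pm e^{x_k}$, $\pm e^{-x_k}$ and $\pm1$. The relation $(\tilde JJ^{-1})^2=\id$ becomes
\begin{equation}\label{JLJ}
JLJ=L^{-1}.
\end{equation}

Finally, let $f$ be an even $C^1$ function with $f(0)=0$ and derivative $h$. Define $F(\gamma')=\sum_\lambda f(\ln|\lambda|)$, where $\lambda$ runs over the eigenvalues of $\gamma'^{-1}\tilde J$. On pure states $F=4\sum_kf(x_k)$. In the frame of $\gamma_p$, and for $\gamma'=\id+tX+O(t^2)$, the $\lambda$ are the eigenvalues of
\[
\gamma'^{-1/2}L\gamma'^{-1/2}=L-\tfrac t2(XL+LX)+O(t^2).
\]
Differentiating the trace of a function of this matrix gives
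\begin{equation}\label{deriv}
\frac{dF}{dt}\Big|_{t=0}=-\tr[DX],\qquad D=h(\ln|L|).
\end{equation}
The matrix $D$ is real symmetric and commutes with $L$. Since $h$ is odd, Eq.~(\ref{JLJ}) shows that $D$ anticommutes with $\sigma$.

\section{The squeezing needed for formation}\label{mainSec}

Eq.~(\ref{lower}) says how much squeezing is necessary to form $\gamma$. Our main result says how much is sufficient.

\begin{prop}\label{propmain}
For every bipartite CM $\gamma$ there is a pure CM $\gamma_p\leq\gamma$ whose parameters satisfy
\begin{equation}\label{sandwich}
\sinh x_k\ \leq\ s_k(\gamma)\ \leq\ e^{x_k}
\end{equation}
for all $k=1,\dots,m$ simultaneously.
\end{prop}

{\it Proof: }The second inequality follows from Eq.~(\ref{lower}). We prove the first in three steps.

(i) Instead of the entropy we minimize an auxiliary function. Put $x_*=\arsinh s_m>0$, and let $h$ be the odd function given by
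\begin{equation}\label{hdef}
h(x)=(1+\tanh x)\min\{1,x/x_*\}\qquad(x\geq0).
\end{equation}
Let $\gamma_p$ minimize the corresponding $F$ over the pure CMs below $\gamma$. We work in the frame of $\gamma_p$, so that $\gamma\geq\id$. Let $M\subset\mathbb C^{2n}$ be the range of $\gamma-\id$.

(ii) We claim that $D$ is negative semidefinite on $M$. Take a real unit vector $v\in M$ and put $w=\sigma v$. The matrix
\[
\gamma_t=\id+t\,vv^T-\frac t{1+t}\,ww^T
\]
is the vacuum with one mode squeezed, and is therefore pure. For small $t>0$ we have $\gamma_t\leq\id+t\,vv^T\leq\gamma$. Minimality and Eq.~(\ref{deriv}) thus give
\[
0\leq-v^TDv+w^TDw=-2v^TDv .
\]
As $D$ and $\gamma$ are real, the claim follows for complex vectors too.

Split $D=D_+-D_-$ into its positive and negative parts. The claim states that $\|D_+^{1/2}z\|\leq\|D_-^{1/2}z\|$ for $z\in M$. Hence there is a matrix $C$ with $\|C\|\leq1$ and $D_+^{1/2}z=CD_-^{1/2}z$ for all $z\in M$. For every $v\in\mathbb C^{2n}$ the vector
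\begin{equation}\label{udef}
u=D_+^{1/2}v-D_-^{1/2}C^\dagger v
\end{equation}
is then orthogonal to $M$, which means that $\gamma u=u$.

(iii) Fix $k\leq m$. If $x_k\leq x_*$, then $\sinh x_k\leq s_m\leq s_k$ and we are done. Otherwise put $s=\sinh x_k$, and let $\mathcal E$ be spanned by $k$ orthonormal eigenvectors of $L$ with eigenvalues $e^{x_1},\dots,e^{x_k}$. For $j\leq k$,
\begin{align*}
h(x_j)(e^{x_j}-s)&\geq(1+\tanh x_k)(e^{x_k}-\sinh x_k)\\
&=e^{x_k}.
\end{align*}
Thus $D_+(L-s)\geq e^{x_k}$ on $\mathcal E$.

The matrix $D_-$ is supported on eigenvectors of $L$ with eigenvalues $\pm e^{-y}$, $y>0$, on which it equals $h(y)$. For these,
\begin{align*}
h(y)(s\mp e^{-y})&\leq(1+\tanh y)(\sinh x_k+e^{-y})\\
&=e^{x_k}-\frac{\cosh(x_k-y)-1}{\cosh y}\ \leq\ e^{x_k}.
\end{align*}
Thus $D_-(L-s)\geq-e^{x_k}$ on the whole space.

The two terms in Eq.~(\ref{udef}) lie in orthogonal invariant subspaces of $L$. For $v\in\mathcal E$ we therefore get
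\[
u^\dagger(L-s\gamma)u=u^\dagger(L-s)u\geq e^{x_k}\big(\|v\|^2-\|C^\dagger v\|^2\big)\geq0 .
\]
Since $D_+$ is invertible on $\mathcal E$, these vectors $u$ fill a $k$-dimensional subspace. By Eq.~(\ref{minmax}), $s_k\geq\sinh x_k$.\eop

The weight $1+\tanh y$ was chosen so that, for every $s>0$, the product $(1+\tanh y)(s+e^{-y})$ is largest exactly at $\sinh y=s$. This is why one minimizer serves all $k$ at once. It need not be the minimizer in Eq.~(\ref{EG}).

\section{Entanglement cost}\label{costSec}

To turn Prop.~\ref{propmain} into statements about entanglement we need some properties of the entropy function, which are proven in the appendix.

\begin{lemma}\label{scalar}
$H$ is increasing and convex on $[0,\infty)$, and $\delta(\nu)=\ln(e\nu/2)-g(\nu)$ is positive and decreasing. For $s>0$ the function $G(s)=g(\sqrt{1+s^2})$ satisfies
\begin{align}
G(s)&<H(\ln_+s)+\ln2,\label{sa}\\
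G(s)&\leq\ln_+s+g(\sqrt2),\label{sb}\\
G(s)&\leq\tfrac12\ln_+\frac{s^2-1}{e^2}+\ln\frac{e\sqrt{2+e^2}}2 .\label{sc}
\end{align}
The difference of the two sides of Eq.~(\ref{sa}) tends to zero as $s\to\infty$.
\end{lemma}

Inserting Eqs.~(\ref{lower}) and (\ref{sandwich}) into Eq.~(\ref{EG}), and using Eqs.~(\ref{sa}) and (\ref{sb}), we obtain the following.

\begin{cor}\label{corcost}
Every bipartite Gaussian state satisfies
\begin{equation}\label{twosided}
\sum_{k=1}^mH(\ln_+s_k)\ \leq\ E_G\ \leq\ \sum_{k=1}^mg\Big(\sqrt{1+s_k^2}\Big),
\end{equation}
and the two bounds differ by less than $m$ ebits. Moreover,
\begin{equation}\label{ENbound}
E_G\leq E_N+m\,g(\sqrt2),
\end{equation}
where $g(\sqrt2)=0.798\ldots$ ebits. By Eq.~(\ref{GA}) the same holds for $E_F$ and $E_C$.
\end{cor}

Neither the energy nor the size of the larger site enters the error terms. In particular, a PPT state can be prepared with at most $g(\sqrt2)$ per mode of the smaller site.

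Since Prop.~\ref{propmain} controls each pair separately, it gives more than a bound on the entropy. Gaussian local operations and classical communication can lower the parameters $x_k$ individually \cite{GECP03}, and random displacements turn $\gamma_p$ into any $\gamma\geq\gamma_p$ \cite{WGKWC04}. So a single copy of $\gamma$ can be prepared from $m$ two-mode squeezed states with $\sinh x_k=s_k$. One fixed resource then produces {\it all} PPT Gaussian states with a given $m$, namely $m$ pairs with $e^x=1+\sqrt2$, or about $3.83$~dB of squeezing.

\section{A single mode at one site}\label{oneSec}

For $m=1$ the hyperbolic sine in Eq.~(\ref{sandwich}) can be replaced by a hyperbolic cosine. The proof uses the full Lagrange condition at the minimum, whose multiplier $W$ corresponds to the supporting quadratic form of Ref.~\cite{GA26}. We write $\mathcal X$ for the space of real symmetric matrices anticommuting with $\sigma$. The pure CMs are exactly the matrices $e^X$ with $X\in\mathcal X$.

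\begin{prop}\label{propone}
If $m=1$, there is a pure $\gamma_p\leq\gamma$ with $\cosh x_1\leq\max\{1,s_1\}$. Consequently,
\begin{equation}\label{onebound}
E_G(\gamma)\leq g\big(\max\{1,s_1\}\big).
\end{equation}
\end{prop}

{\it Proof: }We may assume $\gamma>J$. The general case follows by applying the result to $(1+\eta)\gamma$ and taking a convergent subsequence of pure CMs as $\eta\to0$. Let $\gamma_p\leq\gamma$ minimize $x=x_1$, suppose $x>0$, and pass to the frame of $\gamma_p$. Choose an increasing $f$ on $[0,\infty)$ with $h(x)=1$ in Eq.~(\ref{deriv}). Then $D$ equals $+1$ on a real plane $\mathcal H$, equals $-1$ on $\sigma\mathcal H$, and vanishes on the orthogonal complement of both. Let $N\subset\mathbb R^{2n}$ be the kernel of $\gamma-\id$.

(i) If $X\in\mathcal X$ is negative definite on $N$, then $e^{tX}\leq\gamma$ for small $t>0$. By minimality, no such $X$ has $\tr[DX]>0$. The linear space of pairs $(-X|_N,\tr[DX])$ therefore misses the open cone of pairs with both entries positive definite. Separating the two, we find a real $W\geq0$ with range in $N$ and a number $\mu\geq0$, not both zero, such that $\tr[WX]=\mu\tr[DX]$ on $\mathcal X$. Equivalently,
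\[
W=W_0+\mu D,\qquad[W_0,\sigma]=0 .
\]
If $\mu=0$, the complexified range of $W$ would contain a vector $u\neq0$ with $Ju=u=\gamma u$, contrary to $\gamma>J$. So we may take $\mu=1$.

(ii) From $W\geq0$ and $\sigma W\sigma^T\geq0$ we get $W_0\geq\pm D$. The range of $W_0$ thus contains that of $D$, and on it the two forms can be diagonalized simultaneously. This gives independent real vectors $w_1,w_2$ with
\[
Dw_i=\lambda_iW_0w_i,\qquad\lambda_i>0,
\]
on whose span $D$ is positive definite. The vectors $\sigma w_j$ solve the same equation with eigenvalues $-\lambda_j$, so $w_i^TD\sigma w_j=0$ for all $i,j$.

Now put $u_i=Dw_i=(1+1/\lambda_i)^{-1}Ww_i$. These vectors span a plane $U$ contained in both $N$ and $\mathcal H\oplus\sigma\mathcal H$. Since $D^3=D$, the form $D$ is positive definite on $U$, and the form $D\sigma$ vanishes on $U$. The first property means that
\[
U=\{v+\sigma Tv\ |\ v\in\mathcal H\}
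\]
for a real map $T$ on $\mathcal H$ with $\|T\|<1$. The second means that $T+T^T=0$.

(iii) On $\mathcal H$ we have $L=ie^x\omega$, where $\omega$ is a rotation by a right angle. As $\mathcal H$ is two-dimensional, $T=t\omega$ with $|t|<1$. Take a complex unit vector $v$ with $i\omega v=v$. Then $Lv=e^xv$, and $L\sigma v=e^{-x}\sigma v$ by Eq.~(\ref{JLJ}). The vector $u=v-it\sigma v$ lies in the complexification of $U$, so that $\gamma u=u$. Hence
\[
s_1\geq\frac{u^\dagger Lu}{u^\dagger\gamma u}=\frac{e^x+t^2e^{-x}}{1+t^2}\geq\cosh x .
\]
\eop

For two modes, Eq.~(\ref{onebound}) is the upper boundary conjectured in Ref.~\cite{AI05}. For $s_1\leq1$ it reduces to the theorem that PPT implies separability when one site holds a single mode \cite{WW01}.

\section{Irreversibility}\label{irrSec}

The numbers $s_k$ also control the distillable entanglement $E_D$ under two-way communication. We use the hashing inequality \cite{DW05}, by which $E_D$ is at least the coherent information in either direction. It extends to states of finite energy by truncating the local photon numbers, since the entropy is continuous at bounded energy \cite{Win16}. The Schur complement below is the one that quantifies Gaussian steering, which was related to two-mode key rates in Ref.~\cite{KLRA15}.

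\begin{prop}\label{propirr}
Every bipartite Gaussian state satisfies
\begin{equation}\label{EDbound}
E_D\geq\frac12\sum_{k=1}^m\ln_+\frac{s_k^2-1}{e^2}.
\end{equation}
Consequently, $E_C-E_D\leq m\ln\big(e\sqrt{2+e^2}/2\big)$, which is less than $2.06\,m$ ebits.
\end{prop}

{\it Proof: }Let $K\leq m$ be the number of indices with $s_k^2>1+e^2$. We may assume $K\geq1$.

(i) Consider a CM $\gamma'$ of $K$ modes $A'$ together with $B$. The entropy of a CM with symplectic eigenvalues $\nu_j$ is $\sum_j[\ln(e\nu_j/2)-\delta(\nu_j)]$. By the min-max principle for $\gamma'^{-1}J$, the $j$th smallest symplectic eigenvalue of $\gamma'$ is at most that of its block $\gamma'_B$. Since $\delta$ is positive and decreasing, the coherent information obeys
\begin{equation}\label{coh}
\mathcal S(B)-\mathcal S(A'B)\geq K\ln\frac2e-\frac12\ln\det(\gamma'/\gamma'_B),
\end{equation}
where $\mathcal S$ is the entropy and $\gamma'/\gamma'_B$ the Schur complement.

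Let $a_1\geq a_2\geq\dots$ be the positive eigenvalues of $\gamma^{-1}(J_A\oplus0)$. The $A$ block of $\gamma^{-1}$ is $(\gamma/\gamma_B)^{-1}$, so the $1/a_k$ are the symplectic eigenvalues of $\gamma/\gamma_B$. Site $A$ can bring this matrix to Williamson form and keep the modes belonging to $a_1,\dots,a_K$. Eq.~(\ref{coh}) then gives
\[
E_D\geq\sum_{k\leq K}\ln(2a_k/e).
\]
Exchanging the sites gives the same bound with the positive eigenvalues $b_k$ of $\gamma^{-1}(0\oplus(-J_B))$.

(ii) Compress to the span of the top $K$ eigenvectors of $\gamma^{-1/2}\tilde J\gamma^{-1/2}$. This matrix becomes $\Sigma=\diag(s_1,\dots,s_K)$, while $\gamma^{-1/2}J\gamma^{-1/2}$ becomes a Hermitian $\Delta$ with $\|\Delta\|\leq1$. The matrices $J_A\oplus0$ and $0\oplus(-J_B)$ equal $(\tilde J\pm J)/2$, and $\Sigma\pm\Delta>0$. Interlacing thus yields
\begin{align*}
\prod_{k\leq K}4a_kb_k&\geq\det(\Sigma+\Delta)\det(\Sigma-\Delta)\\
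&=\det\Sigma^2\,\det(\id-Y^2),
\end{align*}
with $Y=\Sigma^{-1/2}\Delta\Sigma^{-1/2}$. H\"older's inequality gives $\tr Y^{2j}\leq\tr\Sigma^{-2j}$ for all $j\geq1$. Expanding the logarithm, we find $\det(\id-Y^2)\geq\det(\id-\Sigma^{-2})$, and hence
\[
\prod_{k\leq K}4a_kb_k\geq\prod_{k\leq K}(s_k^2-1).
\]
The average of the two bounds from (i) now gives Eq.~(\ref{EDbound}). The last claim follows from Corollary~\ref{corcost} and Eq.~(\ref{sc}).\eop

Thus only a bounded amount of entanglement per mode is lost when a Gaussian state is prepared and then distilled. Every measure lying between $E_D$ and $E_C$ is fixed by the partial transpose to within the same amount.

\section{Examples}\label{exSec}

We now show that the upper bounds on $E_G$ cannot be improved. The examples are two-mode squeezed states with correlated classical noise. To verify their value we combine stationarity with convexity along the curves $e^{\tau X}$. This method is taken from Ref.~\cite{GA26}, and the new point is that the present family reaches the bounds.

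\begin{prop}\label{proptight}
(a) For $1\times1$ modes and $s>1$, the values of $E_G$ on states with $s_1=s$ include the whole interval $[H(\ln s),g(s))$.

(b) For $2\times2$ modes and $s>0$, the values of $E_G$ on states with $s_1=s_2=s$ include the whole interval $[2H(\ln_+s),2g(\sqrt{1+s^2}))$.
\end{prop}

{\it Proof: }Start from $l=1$ or $l=2$ two-mode squeezed states with the same $x>0$. For each pair take
\[
\tfrac{e^{x/2}}{\sqrt2}(Q_A-Q_B),\qquad\tfrac{e^{x/2}}{\sqrt2}(P_A+P_B)
\]
as new positions, and
\[
\tfrac{e^{-x/2}}{\sqrt2}(P_A-P_B),\qquad-\tfrac{e^{-x/2}}{\sqrt2}(Q_A+Q_B)
\]
as their momenta. This defines a frame of the state. Splitting phase space into positions and momenta, we have
\[
\sigma=\begin{pmatrix}0&\id\\-\id&0\end{pmatrix},\qquad
L=i\begin{pmatrix}e^x\omega&0\\0&e^{-x}\omega\end{pmatrix},
\]
where $\omega$ is a direct sum of $l$ copies of $\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$.

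For $l=1$ put $O=\omega$ and $\epsilon=1$. For $l=2$ put $O=\left(\begin{smallmatrix}0&Z\\-Z&0\end{smallmatrix}\right)$ with $Z=\diag(1,-1)$, and $\epsilon=-1$. In both cases $O$ is orthogonal and antisymmetric, and $O^T\omega O=\epsilon\omega$. For $0<t<1$ let $\Pi$ be the orthogonal projector onto $\{(v,tOv)\,|\,v\in\mathbb R^{2l}\}$, and consider
\begin{equation}\label{family}
\gamma=\id+\kappa(\id-\Pi),\qquad\kappa\geq0 .
\end{equation}

(i) We show that $E_G(\gamma)=lH(x)$. The choice $\gamma_p=\id$ gives the upper bound. Conversely, let $e^X\leq\gamma$ be pure, so that $X=\left(\begin{smallmatrix}a&b\\b&-a\end{smallmatrix}\right)$ with $a,b$ symmetric. From $X\leq e^X-\id\leq\gamma-\id$ and $\tr[bO]=0$ we get
\[
0\geq\tr[\Pi X]=\frac{1-t^2}{1+t^2}\,\tr a .
\]
Put $L_\tau=e^{-\tau X/2}Le^{-\tau X/2}$. The norm of its $2l$th exterior power is the product of its $2l$ largest singular values, so
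\[
\varphi(\tau):=\ln\big\|{\textstyle\bigwedge^{2l}}L_\tau\big\|=2\sum_{k\leq l}x_k(e^{\tau X}).
\]
For complex $\tau$ this norm depends only on the real part. Hence $\varphi$ is convex by Hadamard's three-lines theorem.

Moreover, $\varphi(\tau)$ is at least $\ln|\det|$ of the upper left block of $L_\tau$. At $\tau=0$ this lower bound equals $\varphi(0)=2lx$ and has derivative $-\tr a\geq0$. Convexity gives $\varphi(1)\geq2lx$. Since $H$ is convex and increasing, $E(e^X)\geq lH(x)$.

(ii) After the orthogonal change of basis $\id\oplus O$,
\begin{align*}
L&=\diag(e^x,\epsilon e^{-x})\otimes i\omega,\\
\gamma&=\big[(1+\kappa)\id-\kappa pp^T\big]\otimes\id,
\end{align*}
with $p=(1,t)^T/\sqrt{1+t^2}$. The $s_k$ are therefore the moduli of the two roots of
\begin{equation}\label{quad}
(1+\kappa)\lambda^2-(e^x+\epsilon e^{-x}+\kappa s_\infty)\lambda+\epsilon=0,
\end{equation}
each taken $l$ times, where
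\[
s_\infty=\frac{e^x+\epsilon t^2e^{-x}}{1+t^2}.
\]
As $\kappa$ grows from $0$ to $\infty$, the larger modulus moves continuously from $e^x$ to $s_\infty$, and the smaller one tends to zero. As $t\to1$, $s_\infty$ tends to $\cosh x$ for $l=1$ and to $\sinh x$ for $l=2$. So for every $x>0$ we obtain all $s$ with $\cosh x<s\leq e^x$ in case (a), and all $s$ with $\sinh x<s\leq e^x$ in case (b). The remaining value $E_G=0$ for $s\leq1$ is attained by $\gamma=\id/s$.\eop

For $l=2$, Eq.~(\ref{quad}) shows that the state (\ref{family}) is PPT iff $\kappa(1-s_\infty)\geq2\sinh x$. This can be met whenever $\sinh x<1$. Taking direct sums, and using additivity \cite{GA26}, we conclude that for every even $m$
\begin{equation}\label{sup}
\sup\{E_C\ |\ \text{PPT Gaussian state}\}=m\,g(\sqrt2).
\end{equation}
In the same way, the upper bound in Eq.~(\ref{twosided}) is approached for all spectra with $s_1=s_2$, $s_3=s_4$, and so on.

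The lower bound in Eq.~(\ref{twosided}) is attained by symmetric two-mode states \cite{WGKWC04}. Multiplying the CM of a suitable two-mode squeezed state by $\sqrt{1+\kappa}$ gives such a state whose $s_k$ are the two moduli in Eq.~(\ref{quad}). Two copies of it have the same complete partially transposed symplectic spectrum as the state (\ref{family}) with $l=2$. By Lemma~\ref{scalar}, the costs of the two states can differ by arbitrarily close to two ebits. Hence this spectrum cannot confine the cost to an interval shorter than one ebit per mode.

\section{Conclusion}

We have shown that every Gaussian state can be formed from two-mode squeezed states with $\sinh x_k\leq s_k$. This gives the entanglement cost in closed form up to one ebit per mode, which is the best accuracy the partially transposed spectrum allows. It also gives the largest cost of Gaussian bound entanglement for even $m$, and it limits the irreversibility of all Gaussian states to a constant per mode.

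Some questions remain. For odd $m\geq3$ we only know that the supremum in Eq.~(\ref{sup}) lies between $(m-1)g(\sqrt2)$ and $m\,g(\sqrt2)$. Prop.~\ref{propone} shows that Eq.~(\ref{main}) need not be tight when the $s_k$ do not come in equal pairs, and the best bound for such spectra is open for $m\geq2$. We also do not expect the constant in Prop.~\ref{propirr} to be optimal.

\appendix

\section{Proof of Lemma 1}

We have $g'(\nu)=\artanh(1/\nu)$, and $g(\nu)-\ln(e\nu/2)\to0$ as $\nu\to\infty$. Termwise integration gives
\begin{equation}\label{deltaseries}
\delta(\nu)=\sum_{j\geq1}\frac{\nu^{-2j}}{2j(2j+1)},
\end{equation}
which is positive and decreasing. With $q=e^{-x}$,
\begin{equation}\label{Hprime}
H'(x)=\frac{1-q^2}q\artanh q=1-\sum_{j\geq1}\frac{2q^{2j}}{4j^2-1}.
\end{equation}
So $0\leq H'<1$, and $H'$ is increasing. Integrating again,
\begin{equation}\label{Hseries}
H(x)=x+1-2\ln2+\sum_{j\geq1}\frac{e^{-2jx}}{j(4j^2-1)} .
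\end{equation}

For $s\leq1$, Eqs.~(\ref{sa}) and (\ref{sb}) follow from $G(s)\leq g(\sqrt2)<\ln2$. For $s\geq1$ put $z=s^{-2}$. Keeping the first term of the series in Eqs.~(\ref{deltaseries}) and (\ref{Hseries}), we get
\[
G(s)-H(\ln s)-\ln2\leq\frac{\ln(1+z)}2-\frac z{6(1+z)}-\frac z3 .
\]
The right-hand side vanishes at $z=0$. Its derivative is $-(1-w)(2-w)/6$ with $w=1/(1+z)$, which is negative for $z>0$. This proves Eq.~(\ref{sa}). The same two series show that the left-hand side tends to zero as $s\to\infty$.

The derivative of $G$ with respect to $\ln s$ equals the expression (\ref{Hprime}) at $q=(1+s^2)^{-1/2}$, and is thus smaller than one. Hence $G(s)-\ln s$ is decreasing, which proves Eq.~(\ref{sb}).

Finally, $G(s)\leq\ln(e\sqrt{1+s^2}/2)$. The difference between this bound and $\frac12\ln_+[(s^2-1)/e^2]$ increases for $s^2\leq1+e^2$ and decreases afterwards. Its value at $s^2=1+e^2$ is the constant in Eq.~(\ref{sc}).\eop

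\begin{thebibliography}{99}
\bibitem{BDSW96} C. H. Bennett, D. P. DiVincenzo, J. A. Smolin, and W. K. Wootters, Phys. Rev. A {\bf 54}, 3824 (1996).
\bibitem{HHT01} P. M. Hayden, M. Horodecki, and B. M. Terhal, J. Phys. A {\bf 34}, 6891 (2001).
\bibitem{VW02} G. Vidal and R. F. Werner, Phys. Rev. A {\bf 65}, 032314 (2002).
\bibitem{WGKWC04} M. M. Wolf, G. Giedke, O. Kr\"uger, R. F. Werner, and J. I. Cirac, Phys. Rev. A {\bf 69}, 052320 (2004); quant-ph/0306177.
\bibitem{GWKWC03} G. Giedke, M. M. Wolf, O. Kr\"uger, R. F. Werner, and J. I. Cirac, Phys. Rev. Lett. {\bf 91}, 107901 (2003).
\bibitem{Ade26} G. Adesso, {\it Optimality of Gaussian Entanglement of Formation}, arXiv:2608.01909.
\bibitem{GA26} Y. Gao and G. Adesso, {\it Entanglement cost and classical capacity of multimode Gaussian states and channels}, arXiv:2611.22915.
\bibitem{NO14} F. Nicacio and M. C. de Oliveira, arXiv:1310.6060.
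\bibitem{TOR19} S. Tserkis, S. Onoe, and T. C. Ralph, arXiv:1903.09961.
\bibitem{LKAW19} L. Lami, S. Khatri, G. Adesso, and M. M. Wilde, Phys. Rev. Lett. {\bf 123}, 050501 (2019).
\bibitem{AI05} G. Adesso and F. Illuminati, Phys. Rev. A {\bf 72}, 032334 (2005); quant-ph/0506124.
\bibitem{BR03} A. Botero and B. Reznik, Phys. Rev. A {\bf 67}, 052311 (2003).
\bibitem{GECP03} G. Giedke, J. Eisert, J. I. Cirac, and M. B. Plenio, Quantum Inf. Comput. {\bf 3}, 211 (2003).
\bibitem{WW01} R. F. Werner and M. M. Wolf, Phys. Rev. Lett. {\bf 86}, 3658 (2001).
\bibitem{DW05} I. Devetak and A. Winter, Proc. R. Soc. A {\bf 461}, 207 (2005).
\bibitem{Win16} A. Winter, Commun. Math. Phys. {\bf 347}, 291 (2016).
\bibitem{KLRA15} I. Kogias, A. R. Lee, S. Ragy, and G. Adesso, Phys. Rev. Lett. {\bf 114}, 060403 (2015).
\end{thebibliography}

\end{document}
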